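\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Luzin's problem for Ces\`{a}ro summability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luzin asked whether a trigonometric series can converge to $+\infty$ on a set of positive measure. Konyagin proved that it cannot, although Luzin and Privalov had found a series that is Abel summable to $+\infty$ almost everywhere. We settle the problem for the Ces\`{a}ro methods, which lie in between: at almost every point, the Ces\`{a}ro means of any given order are either bounded or unbounded in both directions. We also prove a quantitative form of this result, extend the dichotomy to H\"{o}lder means and to means with power weights, and show that it fails for logarithmic means and for Ces\`{a}ro means whose order tends to infinity.
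\end{abstract}

\section{Introduction}

\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification} 42A24, 40G05, 30D40.
\par
\noindent \textit{Keywords:} trigonometric series, Ces\`{a}ro means, limits of indeterminacy, Luzin's problem, harmonic functions.}
Let $\mathbb{D}$ be the unit disc and $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$. We identify subsets of $\mathbb{T}$ with periodic subsets of $\mathbb{R}$, and write $|E|$ for Lebesgue measure. We consider trigonometric series
\begin{equation}
\sum_{k=0}^{\infty}A_{k}(x),\qquad A_{k}(x)=a_{k}\cos kx+b_{k}\sin kx,  \label{series}
\end{equation}
with arbitrary real coefficients. For $\alpha>-1$ let
\begin{equation*}
B_{n}^{\alpha}=\binom{n+\alpha}{n},\qquad S_{n}^{\alpha}=\sum_{k=0}^{n}B_{n-k}^{\alpha}A_{k},\qquad \sigma_{n}^{\alpha}=S_{n}^{\alpha}/B_{n}^{\alpha}.
\end{equation*}
Thus $\sigma_{n}^{\alpha}$ are the $(C,\alpha)$ means of (\ref{series}), and $\sigma_{n}^{0}$ are its partial sums. In 1915 Luzin \cite{Luz} asked whether the partial sums can tend to $+\infty$ on a set of positive measure. The answer came in 1988, with the following result \cite{Kon}.

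\bigskip

\noindent\textbf{Theorem A (Konyagin)} \textit{For any series (\ref{series}), the set of points $x$ at which}
\begin{equation*}
-\infty<\liminf_{n\to\infty}\sigma_{n}^{0}(x)\leq\limsup_{n\to\infty}\sigma_{n}^{0}(x)=+\infty
\end{equation*}
\textit{has measure zero.}

\bigskip

The answer depends on how the series is summed. Germeier had shown that it is also negative for Riemann's method (see \cite{Bary}, \cite{Kon}). On the other hand, a trigonometric series can converge to $+\infty$ in measure (Men'shov \cite{Men}), and can be Abel summable to $+\infty$ almost everywhere (Luzin and Privalov \cite{LP}). The Ces\`{a}ro methods of positive order lie between convergence and Abel summability, and as far as we are aware the problem has remained open for them, even for the arithmetic means $\sigma_{n}^{1}$. Our main result solves it for all orders.

\begin{theorem}
\label{main}Let $\alpha>-1$. For any series (\ref{series}) and almost every $x$, either\newline
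(i) the sequence $(\sigma_{n}^{\alpha}(x))$ is bounded and the series is $(C,\alpha+1)$ summable at $x$ to a finite sum, or\newline
(ii) $\liminf_{n}\sigma_{n}^{\alpha}(x)=-\infty$ and $\limsup_{n}\sigma_{n}^{\alpha}(x)=+\infty$.
\end{theorem}

In particular, no trigonometric series is Ces\`{a}ro summable to $+\infty$ on a set of positive measure. The proof does not use Theorem A, which follows from the case $\alpha=0$.

The closest earlier result for Ces\`{a}ro means assumes that the series has a finite sum (see \cite{MZ}, and Chapter XIV of \cite{Zyg}).

\bigskip

\noindent\textbf{Theorem B (Marcinkiewicz and Zygmund)} \textit{Let $\alpha\geq0$. Suppose that, at each point $x$ of a measurable set $E$, the series (\ref{series}) is $(C,\alpha+1)$ summable to a finite sum $s(x)$ and $(\sigma_{n}^{\alpha}(x))$ is bounded below. Then, for almost every $x$ in $E$, this sequence is bounded and}
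\begin{equation*}
\liminf_{n\to\infty}\sigma_{n}^{\alpha}(x)+\limsup_{n\to\infty}\sigma_{n}^{\alpha}(x)=2s(x).
\end{equation*}

\bigskip

Theorem \ref{main} shows that the summability hypothesis here is redundant, since it follows almost everywhere from the one-sided bound.

We prove Theorem \ref{main} in Section 2. The main step is to show that a lower bound for the means on a set $E$ forces the Abel means to be bounded below in a Stolz angle at almost every point of $E$, and not merely on a radius. Section 3 turns this into an inequality between maximal functions. Section 4 treats H\"{o}lder means and weighted means, and shows where the dichotomy breaks down.

\section{Proof of Theorem \protect\ref{main}}

As in the classical work on conjugate series and limits of indeterminacy (\cite{MZ}, \cite{Zyg}), we will use the identity
\begin{equation}
A_{k}(x+h)+A_{k}(x-h)=2A_{k}(x)\cos kh  \label{cos}
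\end{equation}
at points of density. With Section 4 in mind, we begin with general sums
\begin{equation*}
T_{n}=\sum_{k=0}^{n}\tau_{n,k}A_{k}\qquad(n\geq0),
\end{equation*}
where the real numbers $\tau_{n,k}$ do not depend on the series and $\tau_{n,n}\neq0$. By (\ref{cos}) there are unique continuous functions $\kappa_{n,k}$ such that, for every series,
\begin{equation}
\frac{T_{n}(x+h)+T_{n}(x-h)}{2}=T_{n}(x)\cos nh+\sum_{k<n}\kappa_{n,k}(h)T_{k}(x).  \label{shift}
\end{equation}
We say that $(T_{n})$ has \textit{order} $m$ if there is a constant $K$ such that
\begin{equation}
|\kappa_{n,k}(h)|\leq K|h|(1+n|h|)^{m}\qquad(0\leq k<n,\ h\in\mathbb{R}).  \label{order}
\end{equation}

\begin{lemma}
\label{ces}If $\beta>-1$ and $T_{n}=S_{n}^{\beta}$, then $|\kappa_{n,k}(h)|\leq C(\beta)|h|e^{n|h|}$. If $\beta$ is a nonnegative integer, then $(S_{n}^{\beta})$ has order $\beta$.
\end{lemma}

\begin{proof}
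Let $\varepsilon=1-e^{ih}$. As formal power series,
\begin{equation*}
(1-z)^{-\beta-1}\sum_{k}A_{k}e^{ikh}z^{k}=\left(1+\frac{\varepsilon z}{1-z}\right)^{\beta+1}\sum_{k}S_{k}^{\beta}e^{ikh}z^{k}.
\end{equation*}
Comparing coefficients, we see that $\kappa_{n,k}(h)=\mathrm{Re}(c_{n-k}e^{ikh})$, where
\begin{equation*}
c_{j}=\sum_{l=1}^{j}\binom{\beta+1}{l}\binom{j-1}{l-1}\varepsilon^{l}.
\end{equation*}
The numbers $\binom{\beta+1}{l}$ are bounded and $|\varepsilon|\leq|h|$, so $|c_{j}|\leq C(\beta)|h|(1+|h|)^{j-1}$. If $\beta$ is an integer, then only the terms with $l\leq\beta+1$ occur, and so $|c_{j}|\leq C(\beta)|h|(1+j|h|)^{\beta}$.
\end{proof}

\bigskip

For the next two lemmas we suppose that $(T_{n})$ has order $m$, and that $T_{n}\geq0$ on a measurable set $E\subset\mathbb{T}$ for every $n$. Let
\begin{equation*}
G_{n}=T_{0}+T_{1}+\dots+T_{n}.
\end{equation*}
On $E$ this sequence is nonnegative and increasing. Summing (\ref{shift}) gives
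\begin{equation}
G_{n}(x+h)+G_{n}(x-h)=\sum_{k\leq n}\gamma_{n,k}(h)T_{k}(x),\qquad|\gamma_{n,k}(h)|\leq C(1+n|h|)^{m+1},  \label{gamma}
\end{equation}
and therefore
\begin{equation}
|G_{n}(x+h)+G_{n}(x-h)|\leq C(1+n|h|)^{m+1}G_{n}(x)\qquad(x\in E,\ h\in\mathbb{R}).  \label{refl}
\end{equation}
It is essential that the same polynomial appears on both sides of (\ref{refl}). We will work at points $x$ of $E$ that satisfy
\begin{equation}
|[x-r,x+r]\setminus E|\leq r/10\qquad(0<r\leq\delta)  \label{dens}
\end{equation}
for some $\delta>0$. Positive constants $C,c,L$ may change from line to line, and in these two lemmas depend only on $m$, $K$ and $\delta$.

\begin{lemma}
\label{growth}If $x\in E$ satisfies (\ref{dens}), then
\begin{equation*}
|G_{n}(y)|\leq C(1+n|y-x|)^{2m+2}G_{n}(x)\qquad(n\geq0,\ y\in\mathbb{R}).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $x=0$ and, by periodicity and symmetry, that $0<y\leq\pi$. Let $H=E\cap(-E)$. If $h\in H$, then (\ref{refl}) yields
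\begin{equation*}
0\leq G_{n}(h)\leq C(1+n|h|)^{m+1}G_{n}(0).
\end{equation*}
For any real $w$ we can write
\begin{equation*}
G_{n}(w+2h)-G_{n}(w)=\{G_{n}(w+2h)+G_{n}(-w)\}-\{G_{n}(-w)+G_{n}(w)\}.
\end{equation*}
We apply (\ref{refl}) with centre $h$ to the first bracket, and with centre $0$ to the second, and obtain
\begin{equation}
|G_{n}(w+2h)-G_{n}(w)|\leq C(1+n|w|+n|h|)^{2m+2}G_{n}(0)\qquad(h\in H).  \label{step}
\end{equation}
If $0<r\leq\delta$, then $|[0,r]\setminus H|\leq r/10$, and so $r$ is a sum of two nonnegative elements of $H$. Taking $r=y/(2l)$, where $l=\lceil\pi/\delta\rceil$, we see that $y=2h_{1}+\dots+2h_{2l}$ with $h_{j}\in H$ and $h_{j}\geq0$. The lemma follows from $2l$ applications of (\ref{step}).
\end{proof}

\bigskip

We measure the part of $\mathbb{R}\setminus E$ near $x$ by
\begin{equation*}
e_{n}(x)=\int_{\mathbb{R}\setminus E}\frac{n\,dy}{(1+n|y-x|)^{2}}=\int_{0}^{\infty}\frac{2n^{2}\,|[x-r,x+r]\setminus E|}{(1+nr)^{3}}\,dr\qquad(n\geq1).
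\end{equation*}
At a point of density of $E$ we have $e_{n}(x)\to0$. Also,
\begin{equation}
|[x-r,x+r]\setminus E|\leq(1+nr)^{2}e_{n}(x)/n\qquad(r>0).  \label{gap}
\end{equation}

\begin{lemma}
\label{double}There exists $\eta=\eta(m,K,\delta)\in(0,1/100]$ with the following property. If $x\in E$ satisfies (\ref{dens}), and $e_{n}(x)\leq\eta$ for all $n\geq n_{0}\geq1$, then
\begin{equation}
|G_{k}(y)|\leq C(1+k/n)^{L}(1+n|y-x|)^{L}G_{n-1}(x)\qquad(n\geq n_{0},\ k\geq0,\ y\in\mathbb{R}).  \label{all}
\end{equation}
\end{lemma}

\begin{proof}
We will show that
\begin{equation}
G_{2n}(x)\leq CG_{n-1}(x)\qquad(n\geq n_{0}).  \label{dbl}
\end{equation}
Since $G_{k}(x)$ increases with $k$, iteration then gives $G_{k}(x)\leq C(1+k/n)^{L}G_{n-1}(x)$, and (\ref{all}) follows from Lemma \ref{growth}.

Fix an even Schwartz function $\psi\geq0$ such that $\psi\geq1$ on $[-1,1]$ and $\int\psi(h)e^{-i\xi h}dh=0$ when $|\xi|\geq1$. Let
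\begin{equation*}
J=\int_{\mathbb{R}}n\psi(nh)G_{2n}(x+h)\,dh.
\end{equation*}
By (\ref{gamma}) we have $J=\sum_{k\leq2n}\gamma_{k}T_{k}(x)$, where $|\gamma_{k}|\leq C$ and the $\gamma_{k}$ do not depend on the series. By the choice of $\psi$, the same integral is a fixed linear combination of $A_{0}(x),\dots,A_{n-1}(x)$, and hence of $T_{0}(x),\dots,T_{n-1}(x)$. As the series varies, the numbers $T_{k}(x)$ take arbitrary values, so $\gamma_{k}=0$ when $k\geq n$. Thus
\begin{equation}
J\leq CG_{n-1}(x).  \label{up}
\end{equation}

To bound $J$ from below, let $I$ be the set of $h\in[-1/n,1/n]$ for which $x+h$ and $x+2h$ belong to $E$. By (\ref{gap}) we have $|I|\geq(2-9\eta)/n\geq1/n$. If $h\in I$, then (\ref{refl}), with centre $x+h$, shows that
\begin{equation*}
G_{2n}(x)\leq G_{2n}(x)+G_{2n}(x+2h)\leq CG_{2n}(x+h).
\end{equation*}
The integrand of $J$ is nonnegative wherever $x+h\in E$. Elsewhere its modulus is at most $Cn(1+n|h|)^{-2}G_{2n}(x)$, by Lemma \ref{growth}. Hence
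\begin{equation*}
J\geq(c-Ce_{n}(x))G_{2n}(x),
\end{equation*}
where $c$ and $C$ do not depend on $\eta$. If $\eta$ is small enough, then this and (\ref{up}) yield (\ref{dbl}).
\end{proof}

\bigskip

We now return to the $(C,\alpha)$ means. Let $m$ be the least nonnegative integer with $m\geq\alpha$, and take $T_{n}=S_{n}^{m}$, so that $G_{n}=S_{n}^{m+1}$. Each $S_{n}^{m}$ is a linear combination of the sums $S_{k}^{\alpha}$ with nonnegative coefficients. In the next lemma the constants depend only on $\alpha$ and $\delta$.

\begin{lemma}
\label{cone}Suppose that $S_{n}^{\alpha}\geq0$ on $E$ for every $n$, and let $x$ and $n_{0}$ be as in Lemma \ref{double}. Then
\begin{equation}
u(re^{iy})=\sum_{k=0}^{\infty}A_{k}(y)r^{k}  \label{abel}
\end{equation}
defines a harmonic function on $\mathbb{D}$, and\newline
(a) $u(z)\geq0$ whenever $|z-re^{ix}|<c(1-r)$ and $1-1/n_{0}\leq r<1$;\newline
(b) $\sigma_{n}^{\alpha}(x)\leq Cu((1-1/n)e^{ix})$ whenever $n\geq n_{0}$.
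\end{lemma}

\begin{proof}
By (\ref{all}), $\max|G_{k}|$ grows at most like a power of $k$. So do the coefficients of (\ref{series}), since $A_{k}$ is the term of frequency $k$ in $G_{k}$. Thus $u$ is harmonic on $\mathbb{D}$, and
\begin{equation}
u(re^{iy})=(1-r)^{\beta+1}\sum_{k=0}^{\infty}S_{k}^{\beta}(y)r^{k}\qquad(\beta>-1).  \label{gen}
\end{equation}
Let $1-1/n_{0}\leq r<1$ and $n=\lfloor1/(1-r)\rfloor$. Then $n\geq n_{0}$, $1/(2n)\leq1-r\leq1/n$ and $r^{n-1}\geq1/e$. From (\ref{gen}), with $\beta=m$, we get
\begin{equation*}
u(re^{ix})\geq cn^{-m-1}G_{n-1}(x).
\end{equation*}
If $s\geq0$ and $1/(4n)\leq1-s\leq2/n$, then (\ref{gen}), with $\beta=m+1$, and (\ref{all}) therefore give
\begin{equation}
|u(se^{iy})|\leq\left(\frac{2}{n}\right)^{m+2}\sum_{k=0}^{\infty}e^{-k/(4n)}|G_{k}(y)|\leq C(1+n|y-x|)^{L}u(re^{ix}).  \label{harn}
\end{equation}
Every point of the disc with centre $re^{ix}$ and radius $(1-r)/2$ has the form $se^{iy}$, with $s$ in this range and $n|y-x|\leq\pi$. Hence $|u|\leq Cu(re^{ix})$ on that disc, and $|\nabla u|\leq Cu(re^{ix})/(1-r)$ on the concentric disc of half the radius. This proves (a).

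For (b) we use Rogosinski's device of translating by about $\pi/n$. Let $n\geq n_{0}$ and $r=1-1/n$. By (\ref{gap}), and since $\eta\leq1/100$, there exists $h\in[\pi/(2n),\pi/n]$ such that $x-h$ and $x-2h$ belong to $E$. Since $\cos nh\leq0$, formula (\ref{shift}) for $S_{n}^{\alpha}$, with centre $x-h$, and Lemma \ref{ces} show that
\begin{equation*}
S_{n}^{\alpha}(x)\leq S_{n}^{\alpha}(x)+S_{n}^{\alpha}(x-2h)\leq\frac{C}{n}\sum_{k<n}S_{k}^{\alpha}(x-h).
\end{equation*}
By (\ref{gen}), with $\beta=\alpha$, the right hand side is at most $Cn^{\alpha}u(re^{i(x-h)})$. Part (b) now follows from (\ref{harn}), because $B_{n}^{\alpha}\geq cn^{\alpha}$.
\end{proof}

\bigskip

We will use Plessner's theorem \cite{Ple} in the following form. If $f$ is holomorphic on $\mathbb{D}$, then $f$ has a finite nontangential limit at almost every boundary point that is the vertex of some Stolz angle whose image under $f$ is not dense in $\mathbb{C}$.

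\bigskip

\begin{proof}[Proof of Theorem \protect\ref{main}]
Let $j\in\mathbb{N}$ and $E=\{x:\inf_{n}\sigma_{n}^{\alpha}(x)\geq-j\}$. It is enough to show that (i) holds almost everywhere on $E$, since we can then vary $j$ and change the sign of the series. We may assume that $|E|>0$ and, after adding $j+1$ to $a_{0}$, that $\sigma_{n}^{\alpha}\geq1$ on $E$.

Lemma \ref{cone} applies, for some $\delta$ and $n_{0}$, at each point of density $x\in E$. Thus $u=\mathrm{Re}\,f$ for some holomorphic function $f$ on $\mathbb{D}$, and by part (a) there is a Stolz angle at $e^{ix}$ that $f$ maps into a halfplane. By Plessner's theorem, $u$ has a finite nontangential limit $s(x)$ at $e^{ix}$ for almost every $x\in E$. Part (b) shows that $(\sigma_{n}^{\alpha}(x))$ is bounded at almost all of these points. Further, $s(x)\geq1$ and
\begin{equation*}
\sum_{k=0}^{\infty}S_{k}^{\alpha}(x)r^{k}\sim s(x)(1-r)^{-\alpha-1}\qquad(r\to1-).
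\end{equation*}
The Hardy--Littlewood Tauberian theorem for power series with nonnegative coefficients (see Chapter VII of \cite{Har}) converts this relation into $\sum_{k\leq n}S_{k}^{\alpha}(x)\sim s(x)n^{\alpha+1}/\Gamma(\alpha+2)$. This says that $\sigma_{n}^{\alpha+1}(x)\to s(x)$.
\end{proof}

\section{Application to maximal functions}

Burkholder \cite{Bur} showed that, when $0<p<1$, a one-sided nontangential maximal function of a harmonic function controls its $H^{p}$ norm. Lemma \ref{cone} yields a corresponding result for Ces\`{a}ro means. When $\alpha=0$ it is a quantitative counterpart of Theorem A.

\begin{theorem}
\label{max}Let $\alpha>-1$ and $a_{0}=0$, and put
\begin{equation*}
\sigma^{\ast}=\sup_{n}|\sigma_{n}^{\alpha}|,\qquad\sigma^{-}=\sup_{n}(-\sigma_{n}^{\alpha}).
\end{equation*}
There is a constant $C$, depending only on $\alpha$, such that
\begin{equation}
|\{\sigma^{\ast}>\lambda\}|\leq\frac{C}{\lambda}\int_{\mathbb{T}}\min\{\sigma^{-},\lambda\}\,dx\qquad(\lambda>0).  \label{weak}
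\end{equation}
Consequently
\begin{equation}
\int_{\mathbb{T}}(\sigma^{\ast})^{p}\,dx\leq\frac{C}{1-p}\int_{\mathbb{T}}(\sigma^{-})^{p}\,dx\qquad(0<p<1).  \label{Lp}
\end{equation}
\end{theorem}

The restriction $p<1$ is needed: if $\alpha=1$ and the series is $\sum_{k\geq1}\cos kx$, then $\sigma^{-}\leq1/2$, while $\sigma^{\ast}(x)\geq c/|x|$ near $0$.

We will use Hall's lemma (\cite{Hall}; see \cite{MS} for this form). It says that the harmonic measure at $0$ of a compact set $Z\subset\mathbb{D}\setminus\{0\}$, relative to $\mathbb{D}\setminus Z$, is at least an absolute positive constant times the measure of the radial projection of $Z$.

\bigskip

\begin{proof}[Proof of Theorem \protect\ref{max}]
We note that $\sigma^{-}\geq0$, since $\sigma_{0}^{\alpha}=0$. We may assume that $\sigma^{-}$ is finite on a set of positive measure, so that (\ref{abel}) defines a harmonic function $u$ with $u(0)=0$. Let $\eta$ be given by Lemma \ref{double} for $\delta=\pi$. For $s>0$ let $E_{s}=\{\sigma^{-}\leq s\}$ and
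\begin{equation*}
F_{s}=\{x\in E_{s}:|[x-r,x+r]\setminus E_{s}|\leq\eta r\text{ for all }r>0\}.
\end{equation*}
The closed sets $F_{s}$ increase with $s$, and the Hardy--Littlewood maximal theorem gives $|\mathbb{T}\setminus F_{s}|\leq C|\{\sigma^{-}>s\}|$. If $x\in F_{s}$, then $e_{n}(x)\leq\eta$ for every $n$, where $e_{n}$ refers to $E_{s}$. Hence Lemma \ref{cone} applies at $x$, with $n_{0}=1$, once we add the constant $s$ to the series.

By part (a) of that lemma, if $u(re^{iy})<-s$, then the arc $\{x:|x-y|<c(1-r)\}$ does not meet $F_{s}$. The Poisson integral $P_{s}$ of the characteristic function of $\mathbb{T}\setminus F_{s}$ is then at least $c_{1}>0$ at $re^{iy}$. Fix $\lambda>0$. It follows that the harmonic function $w=c_{1}^{-1}\int_{0}^{\lambda}P_{s}\,ds$ satisfies
\begin{equation*}
w\geq\min\{\max\{-u,0\},\lambda\},\qquad w(0)\leq C\int_{\mathbb{T}}\min\{\sigma^{-},\lambda\}\,dx.
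\end{equation*}
We define $v=\min\{u+2w,\lambda\}$ where $u>-\lambda$, and $v=\lambda$ where $u\leq-\lambda$. Then $0\leq v\leq\lambda$, and $v$ is continuous because $u+2w\geq\lambda$ where $u=-\lambda$. Since $v$ is harmonic on $\{v<\lambda\}$, it is superharmonic on $\mathbb{D}$. Also, $v=\lambda$ where $u\geq\lambda$, and $v(0)\leq2w(0)$. Hall's lemma, applied to compact subsets of $\{u>\lambda\}$, now shows that
\begin{equation*}
|\{x:\sup_{r}u(re^{ix})>\lambda\}|\leq Cw(0)/\lambda.
\end{equation*}
If $x\in F_{\lambda}$ and $\sup_{r}u(re^{ix})\leq\lambda$, then $\sigma^{\ast}(x)\leq C_{1}\lambda$ for some constant $C_{1}\geq1$, by Lemma \ref{cone}(b). We thus obtain (\ref{weak}) with $C_{1}\lambda$ on the left hand side, and it remains to replace $\lambda$ by $\lambda/C_{1}$. Finally, (\ref{Lp}) follows when we multiply (\ref{weak}) by $p\lambda^{p-1}$ and integrate.
\end{proof}

\section{H\"{o}lder means and weighted means}

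For $a>0$ we define an averaging operator on sequences by
\begin{equation*}
(H_{a}s)_{n}=\frac{1}{B_{n}^{a}}\sum_{k=0}^{n}B_{k}^{a-1}s_{k}.
\end{equation*}
Its weights are comparable to $(k+1)^{a-1}$, and the iterates $H_{1}^{m}$ give the H\"{o}lder means. The H\"{o}lder and Ces\`{a}ro methods of order $m$ agree for finite limits, but when $m\geq2$ a sequence may tend to $+\infty$ in the first sense and not in the second (see Chapter V of \cite{Har}). A lower bound for the means considered below gives directly only a lower bound for an average of the Abel means, so a further argument is required.

\begin{theorem}
\label{hol}Let $a>0$ and $m\in\mathbb{N}$, and let $(t_{n}(x))$ be the image under $H_{a}^{m}$ of the partial sums of (\ref{series}). Then, for almost every $x$, either\newline
(i) the sequence $(t_{n}(x))$ is bounded and the series is Abel summable at $x$ to a finite sum, or\newline
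(ii) $\liminf_{n}t_{n}(x)=-\infty$ and $\limsup_{n}t_{n}(x)=+\infty$.
\end{theorem}

We use the following operators on sequences, where $s_{-1}=0$:
\begin{equation*}
(Ds)_{n}=n(s_{n}-s_{n-1}),\quad(Ys)_{n}=\sum_{k<n}s_{k},\quad(Rs)_{n}=\sum_{k\leq n}e^{ikh}(s_{k}-s_{k-1}).
\end{equation*}
On the generating function $(1-z)\sum s_{n}z^{n}$ they act, respectively, as $z(1-z)\,d/dz$, as multiplication by $z/(1-z)$, and as the substitution $z\mapsto e^{ih}z$. Also, $H_{a}=a(a+D)^{-1}$.

\begin{lemma}
\label{ord}The sequence $(t_{n})$ has order $m$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1-e^{ih}$, and let $Z$ be the diagonal matrix with entries $e^{inh}$. The description above and summation by parts give
\begin{equation*}
DY=Y(D+1),\qquad RD=(D+\varepsilon YD)R,\qquad R=(1+\varepsilon Y)Z.
\end{equation*}
We put $Q_{0}=1$ and $Q_{j}=D(a+D)^{j-1}(a+1+D)^{-j}$ for $j\geq1$. The first two relations show that $H_{a}RH_{a}^{-1}=(1+\varepsilon YQ_{1})R$, and that $H_{a}YQ_{j}H_{a}^{-1}=YQ_{j+1}$ when $j\geq1$. By induction,
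\begin{equation}
H_{a}^{m}RH_{a}^{-m}=(1+\varepsilon YQ_{m})\cdots(1+\varepsilon YQ_{1})(1+\varepsilon YQ_{0})Z.  \label{prod}
\end{equation}
Each $Q_{j}$ is a polynomial in $H_{a+1}$. The column sums $B_{k}^{a}\sum_{n\geq k}1/B_{n}^{a+1}$ of $H_{a+1}$ are bounded, because $a>0$. Hence $YQ_{j}$ is strictly lower triangular with bounded entries, and a product of $l$ such matrices has entries $O(n^{l-1})$ in row $n$. By (\ref{cos}), the real part of (\ref{prod}) is the matrix in (\ref{shift}) for $T_{n}=t_{n}$. Expanding the product gives (\ref{order}).
\end{proof}

\begin{lemma}
\label{pos}Let $\chi$ be a probability measure on $(0,1]$, and let $W$ be harmonic on $\{(y,s):s>0\}$. Suppose that
\begin{equation}
|W(y,s)|\leq C(1+|y|/s)^{L}(1+1/s)^{L}  \label{Wb}
\end{equation}
and $\int W(y,s/\xi)\,d\chi(\xi)\geq0$ for all $y$ and $s$. Then $W\geq0$.
\end{lemma}

\begin{proof}
For $\phi\in C_{c}^{\infty}(\mathbb{R})$ let $W_{\phi}(y,s)=\int\phi(y')W(y+y',s)\,dy'$. Then $\partial_{s}^{2j}W_{\phi}=(-1)^{j}W_{\phi^{(2j)}}$. Taylor's formula about $s=1$, with $j>L+1$, shows that $W_{\phi}$ extends continuously to $s=0$ and that
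\begin{equation}
|W_{\phi}(y,s)|\leq C_{\phi}(1+|y|)^{L}\qquad(s\geq0),  \label{Wphi}
\end{equation}
where $C_{\phi}$ depends only on $\phi$ and the constants in (\ref{Wb}). If $\phi\geq0$, then $\int W_{\phi}(0,s/\xi)\,d\chi(\xi)\geq0$, and on letting $s\to0$ we get $W_{\phi}(0,0)\geq0$. Hence there is a positive measure $\mu$ such that $W_{\phi}(0,0)=\int\phi\,d\mu$ for all $\phi$.

If $T\geq1$, then $W(Ty,Ts)$ also satisfies (\ref{Wb}), and (\ref{Wphi}) for this function gives $\mu([-T,T])\leq CT$. Now fix $\phi\geq0$ and let $b=W_{\phi}(\cdot,0)$. Then $0\leq b(y)\leq C(1+|y|)$, and $\int_{-T}^{T}b\leq CT$ for $T\geq1$. The Poisson integral $P[b]$ is therefore $O(1+|y|)$, and is bounded on the set $\{s\geq\max\{1,|y|\}\}$. The function $W_{\phi}-P[b]$ vanishes on the boundary and has polynomial growth, so by reflection it is a polynomial. As it is bounded on the above set, it is constant, and so zero. Thus $W_{\phi}\geq0$ whenever $\phi\geq0$, as required.
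\end{proof}

\bigskip

We also need a standard fact about Lipschitz domains. Let $\Phi:\mathbb{T}\to[0,\pi]$ have Lipschitz constant at most $1$, and let $w$ be a nonnegative harmonic function on
\begin{equation*}
\Omega_{\Phi}=\{re^{iy}:0\leq r<1/(1+\Phi(y))\}.
\end{equation*}
The radial maximal function of $w$ exceeds $\lambda$ on a set of harmonic measure at most $Cw(0)/\lambda$, by \cite{HW}. Arc length and harmonic measure on $\partial\Omega_{\Phi}$ are $A_{\infty}$-equivalent, by \cite{Dah}. Hence there are absolute constants $C,\vartheta>0$ such that
\begin{equation}
|\{y:w(re^{iy})\geq1\text{ for some }re^{iy}\in\Omega_{\Phi}\}|\leq Cw(0)^{\vartheta}.  \label{lip}
\end{equation}

\begin{proof}[Proof of Theorem \protect\ref{hol}]
As before, we may suppose that $t_{n}\geq0$ on a set $E$ of positive measure for every $n$, and must prove (i) almost everywhere on $E$. By Egorov's theorem it is enough to do this on a compact set $F\subset E$ of positive measure on which $|[x-r,x+r]\setminus E|/r\to0$ uniformly as $r\to0$. By Lemma \ref{ord}, estimate (\ref{all}) holds for $G_{n}=t_{0}+\dots+t_{n}$, with the same constants and the same $n_{0}$ for all $x\in F$. From now on constants may depend on $F$ and on the series.

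The term of frequency $k$ in $G_{k}$ is $(a/(k+a))^{m}A_{k}$, so the coefficients of (\ref{series}) have polynomial growth and (\ref{abel}) defines a harmonic function $u$. For $\rho>0$ and $r=1/(1+\rho)$ we put
\begin{equation*}
U(y,\rho)=u(re^{iy}),\qquad V(y,\rho)=(1-r)\sum_{k}t_{k}(y)r^{k}=(1-r)^{2}\sum_{k}G_{k}(y)r^{k}.
\end{equation*}
Since $r(1-r)\partial_{r}=-\rho\partial_{\rho}$, we have $U=(1-a^{-1}\rho\partial_{\rho})^{m}V$. On functions that are bounded as $\rho\to\infty$, the operator $1-a^{-1}\rho\partial_{\rho}$ is inverted by $g\mapsto\int_{0}^{1}g(\rho/\xi)a\xi^{a-1}d\xi$. Hence
\begin{equation}
V(y,\rho)=\int U(y,\rho/\xi)\,d\chi(\xi)  \label{av}
\end{equation}
for a probability measure $\chi$ on $(0,1]$.

Let $x\in F$ and $n=\lfloor1/(1-r)\rfloor$. Then $V(x,\rho)\geq cG_{n-1}(x)/n$. Also,
\begin{equation*}
\left|\{r(1-r)\partial_{r}\}^{j}\left((1-r)^{2}r^{k}\right)\right|\leq C(1-r)^{2}(1+k(1-r))^{j}r^{k}\qquad(0\leq j\leq m).
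\end{equation*}
Summing against (\ref{all}), as in (\ref{harn}), we find $\rho_{0}>0$ such that
\begin{equation}
|U(y,s)|+|V(y,s)|\leq C(1+|y-x|/\rho)^{L}V(x,\rho)\qquad(\rho/2\leq s\leq\rho\leq\rho_{0}).  \label{UV}
\end{equation}
Let $\Lambda(x,\rho)=1+\sup_{s\geq\rho}V(x,s)$. We iterate (\ref{UV}) and use the boundedness of $U$ for $s\geq\rho_{0}$. After enlarging $L$, we obtain
\begin{equation}
|U(y,s)|\leq C(1+|y-x|/s)^{L}(1+\rho/s)^{L}\Lambda(x,\rho)  \label{glob}
\end{equation}
whenever $x\in F$, $\rho\leq\rho_{0}$, $y\in\mathbb{R}$ and $s>0$.

We claim that, for each $\varepsilon>0$, there exists $\rho_{1}>0$ such that
\begin{equation}
U(y,\rho)\geq-\varepsilon\Lambda(x,\rho)\qquad(x\in F,\ |y-x|\leq\rho\leq\rho_{1}).  \label{claim}
\end{equation}
Otherwise this inequality fails for a sequence $(x_{j},y_{j},\rho_{j})$ with $\rho_{j}\to0$. By (\ref{glob}), the functions
\begin{equation*}
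W_{j}(y,s)=U(x_{j}+\rho_{j}y,\rho_{j}s)/\Lambda(x_{j},\rho_{j})
\end{equation*}
satisfy (\ref{Wb}). They are harmonic in the coordinates $(y,\rho_{j}^{-1}\log(1+\rho_{j}s))$, which tend to $(y,s)$ locally uniformly. Thus a subsequence converges locally uniformly to a harmonic function $W$ that satisfies (\ref{Wb}) and takes a negative value. By (\ref{av}), $\int W_{j}(y,s/\xi)\,d\chi(\xi)\geq0$ whenever $x_{j}+\rho_{j}y\in E$. The remaining values of $y$ in any bounded interval form a set whose measure tends to $0$. By dominated convergence, $W$ satisfies the hypotheses of Lemma \ref{pos}. This contradiction proves (\ref{claim}).

Now let $F_{0}=\{x\in F:\sup_{s}U(x,s)=\infty\}$. We will show that $|F_{0}|=0$, and may assume that $F_{0}\neq\emptyset$. For large $\lambda$ and $x\in F_{0}$, let $s(x)$ be the largest $s$ for which $U(x,s)=\lambda$. These numbers tend to $0$ uniformly as $\lambda\to\infty$. By (\ref{av}) and (\ref{UV}), we have $\Lambda(x,s)\leq C\lambda$ when $s\geq s(x)/2$. Let
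\begin{equation*}
\Phi(y)=\inf_{x\in F_{0}}\max\{|y-x|,s(x)/2\}.
\end{equation*}
It follows from (\ref{claim}) that $u\geq-C\varepsilon\lambda-M$ on $\Omega_{\Phi}$, where $M=\sup_{y,\,s\geq\rho_{1}}|U(y,s)|$. Thus
\begin{equation*}
w=(u+C\varepsilon\lambda+M)/\lambda
\end{equation*}
is nonnegative and harmonic on $\Omega_{\Phi}$. For each $x\in F_{0}$, the point $e^{ix}/(1+s(x))$ lies in $\Omega_{\Phi}$ and $w\geq1$ there. We apply (\ref{lip}) and let $\lambda\to\infty$ to get $|F_{0}|\leq C\varepsilon^{\vartheta}$. Since $\varepsilon$ is arbitrary, $|F_{0}|=0$.

Let $x\in F\setminus F_{0}$. Then $V(x,\cdot)$ is bounded, by (\ref{av}), and so $u$ is bounded in a Stolz angle at $e^{ix}$, by (\ref{UV}). Plessner's theorem gives Abel summability at almost every such $x$. Further, $G_{n-1}(x)=O(n)$. We choose $h$ as in the proof of Lemma \ref{cone}(b), and use (\ref{shift}), (\ref{order}) and Lemma \ref{growth} to see that
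\begin{equation*}
0\leq t_{n}(x)\leq\frac{C}{n}G_{n-1}(x-h)\leq\frac{C}{n}G_{n-1}(x)\qquad(n\geq n_{0}).
\end{equation*}
Hence $(t_{n}(x))$ is bounded.
\end{proof}

\bigskip

Finally, we show that the order cannot be allowed to grow in Theorem \ref{main}, however slowly, and that Theorem \ref{hol} fails in the limiting case $a=0$. The logarithmic means of (\ref{series}) are $\ell_{n+1}^{-1}\sum_{k\leq n}\sigma_{k}^{0}/(k+1)$, where $\ell_{n}=\sum_{k=1}^{n}1/k$.

\begin{theorem}
\label{sharp}(a) If $0<\alpha_{n}\to\infty$ and $\alpha_{n}=o(n)$, then there is a series (\ref{series}) such that $\sigma_{n}^{\alpha_{n}}\to+\infty$ almost everywhere.\newline
(b) There is a series (\ref{series}) whose logarithmic means tend to $+\infty$ almost everywhere.
\end{theorem}

\begin{proof}
We adapt the familiar way of obtaining examples of Luzin--Privalov type by approximation on radii. For each $j\geq1$ choose a compact nowhere dense set $K_{j}\subset\mathbb{T}$ with $|\mathbb{T}\setminus K_{j}|<2^{-j}$. The compact set $\{re^{ix}:0\leq r\leq1,\ x\in K_{j}\}$ has empty interior and connected complement, so by Lavrentiev's theorem (see Chapter II of \cite{Gam}) every continuous function on it is a uniform limit of polynomials. Hence there is a polynomial $q_{j}$ such that
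\begin{equation*}
q_{j}(0)=0,\qquad|q_{j}(re^{ix})-r|<2^{-j}\quad(0\leq r\leq1,\ x\in K_{j}).
\end{equation*}
Let $d_{j}$ be its degree and $M_{j}$ the sum of the moduli of its coefficients. We consider the trigonometric series $\sum_{j}\mathrm{Re}\,q_{j}(e^{iN_{j}x})$, where $N_{j+1}>d_{j}N_{j}$.

In both cases the means have the form $\sum_{k}\tau_{n,k}A_{k}$, where $\tau_{n,k}=0$ for $k>n$ and $\tau_{n,k}\to1$ as $n\to\infty$. We claim that, if $N_{j}$ is large enough, then for each $n\geq N_{j}$ there exist $b,r\in[0,1]$ such that
\begin{equation}
|\tau_{n,lN_{j}}-br^{l}|\leq2^{-j}/M_{j}\qquad(1\leq l\leq d_{j}).  \label{geo}
\end{equation}
In case (b) we have $\tau_{n,k}=(1-\ell_{k}/\ell_{n+1})^{+}$. We can take $b=\tau_{n,N_{j}}$ and $r=1$, with an error of at most $(\log d_{j})/\ell_{N_{j}}$. In case (a) we write $\alpha=\alpha_{n}$, which we may assume is at most $n$, and let $s=n/(n+\alpha)\leq e^{-\alpha/(2n)}$. For $k\leq n$,
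\begin{equation*}
\tau_{n,k}=\prod_{i<k}\frac{n-i}{n+\alpha-i}=s^{k}\prod_{i<k}\left(1-\frac{i\alpha}{n(n+\alpha-i)}\right).
\end{equation*}
Thus $0\leq s^{k}-\tau_{n,k}\leq s^{k}k^{2}\alpha/n^{2}\leq C/\alpha$ when $k\leq n/2$, and $0\leq\tau_{n,k}\leq s^{k}\leq e^{-\alpha/4}$ when $k>n/2$. Since $\alpha_{n}\to\infty$, we obtain (\ref{geo}) with $b=1$ and $r=s^{N_{j}}$.

By the Borel--Cantelli lemma, for almost every $x$ we have $N_{j}x\in K_{j}$ for all large $j$. For such $j$, the contribution of the $j$th block to the $n$th mean at $x$ is at least $-2^{1-j}$ for every $n$, by (\ref{geo}), and tends to $\mathrm{Re}\,q_{j}(e^{iN_{j}x})\geq1/2$ as $n\to\infty$. The finitely many other blocks make a bounded contribution. Hence the means at $x$ tend to $+\infty$.
\end{proof}

\end{document}
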